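# Temporal transitive orientation in time proportional to the number of triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzios, Molter, Renken, Spirakis and Zschoche proved that a temporal transitive orientation can be found in polynomial time. The best known bound, due to Charbit, Habib and Sorondo, is $O(m^2)$, or $O(n^4)$, in the worst case. We give a deterministic linear-space algorithm running in time $O(n+m\log m+T)$, where $T$ is the number of triangles. This is $O(n+m^{3/2})$, and hence $O(n^3)$. The algorithm also extends any prescribed partial orientation. A reduction from triangle detection shows that the exponent is conditionally optimal among combinatorial algorithms, even with two labels and a promise that a solution exists. We also give a truly subcubic algorithm when every triangle has a unique latest edge, and prove NP-completeness when an edge may carry two labels.

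## 1. Introduction

A *temporal graph* is a simple graph $G=(V,E)$ with a positive integer label $\lambda(e)$ on each edge. Let $n$, $m$ and $T$ be its numbers of vertices, edges and triangles. An orientation of $G$ is a *temporal transitive orientation* (TTO) if

> whenever $a\to b\to c$ and $\lambda(ab)\le\lambda(bc)$, there is an arc $a\to c$ with $\lambda(ac)\ge\lambda(bc)$.

If all labels are equal, this is an ordinary transitive orientation. We work on a word RAM in which a label fits in one word.

### Previous results

The main theorem of Mertzios et al. [1] states that one can decide in polynomial time whether a TTO exists, and construct one. No exponent is given. The *extension problem*, in which some arcs are prescribed, is the zero-budget case of their completion problem. For it they obtain time $O(2^q m^2)$, where $q$ is the number of unoriented edges.

Charbit, Habib and Sorondo [2] characterized the temporal graphs that have a TTO by a 2-SAT formula. Their formula contains clauses for certain four-vertex configurations. They construct a TTO in time
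$$O(nm+\min\{kn,m^2\}),$$
where $k$ is the number of triangles with three equal labels. To my knowledge this is the best previous bound.

For static graphs, a transitive orientation can be found in linear time if one is promised to exist [3]. The static extension problem is polynomial [4], and takes linear time on comparability graphs [5].

### New results

**Theorem 1 (main theorem).** Given a temporal graph and an orientation $F$ of some of its edges, one can find a TTO containing $F$, or report that none exists, in deterministic time $O(n+m\log m+T)$ and space $O(n+m)$. If the labels are polynomially bounded, expected time $O(n+m+T)$ suffices.

Every graph has $T=O(m^{3/2})$, and a graph of degeneracy $\delta$ has $T\le\delta m/2$. For graphs without isolated vertices the bounds compare as follows.

| | Bound of [2] | Theorem 1 |
|---|---|---|
| Worst case in $n$ | $O(n^4)$ | $O(n^3)$ |
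| Worst case in $m$ | $O(m^2)$ | $O(m^{3/2})$ |
| Triangle-free graphs | $O(nm)$ | $O(m\log m)$ |
| Bounded degeneracy, e.g. planar | $O(n^2)$ | $O(n\log n)$ |

**Theorem 2 (lower bound).** Suppose an algorithm outputs a TTO within time $f(n)$ on every temporal graph that has at most $n$ vertices, has labels in $\{1,2\}$, and admits a TTO. Its behaviour on other inputs may be arbitrary. Then triangles in $N$-vertex graphs can be detected in time $O((f(3N+2)+N^2)\log N)$.

The combinatorial Boolean matrix multiplication conjecture is equivalent to the statement that no combinatorial algorithm detects triangles in time $O(N^{3-\varepsilon})$ [6]. Here "combinatorial" has its usual informal meaning, which excludes fast matrix multiplication. Our algorithm and reduction are both combinatorial. So under this conjecture, no combinatorial algorithm improves the exponent of $n^3$, $m^{3/2}$ or $T$ in the bounds above. Moreover, a temporal analogue of the linear-time algorithm of [3], combinatorial or not, would detect triangles in time $O(N^2\log N)$.

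Fast matrix multiplication does help on a large class of inputs. Let $\omega<2.373$ be an achievable exponent of matrix multiplication [7]. The notation $\tilde O$ hides logarithmic factors.

**Theorem 3.** Suppose every triangle has a unique edge of largest label, as happens whenever adjacent edges have different labels. Let $\tau$ be the number of distinct labels. Then the problem of Theorem 1 can be solved, with error probability $O(n^{-2})$, in time
$$\tilde O\big(\min\{\tau n^{\omega},\,n^{(3+\omega)/2}\}\big)\subseteq O(n^{2.69}).$$

The previous bound for this class was $O(nm)$ [2].

Finally, let each edge carry a set of labels. Reading the definition of [1] literally, time-edge by time-edge, gives the following condition.

> **(M)** Whenever $a\to b$ has a label $t_1$ and $b\to c$ has a label $t_2\ge t_1$, there is an arc $a\to c$ with a label $t_3\ge t_2$.

**Theorem 4.** Deciding whether some orientation satisfies (M) is NP-complete, even if all labels lie in $\{1,2,3\}$ and each edge has at most two labels.

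Charbit et al. state that their results extend to a multilabel notion of transitivity. I have not compared their definition with (M), and Theorem 4 concerns (M) only.

### Method

We first solve a 2-SAT relaxation that involves only triples of vertices, without writing down its clauses. We then repair the directed cycles of the solution.

For static graphs, repairing such a solution is Ghouila-Houri's idea [8], and it always succeeds. For temporal graphs it can fail, because the relaxation can be satisfiable when no TTO exists [2]. Our key result, Theorem 9, says that a simple repair of an *arbitrary* solution succeeds whenever a TTO exists. This avoids enumerating four-vertex configurations.

## 2. Preliminaries

Put $\lambda(uv)=0$ if $uv\notin E$, including the case $u=v$. A triple $(a,b,c)$ of distinct vertices is a *bad path* if
$$0<\lambda(ab)\le\lambda(bc)\quad\text{and}\quad\lambda(ac)<\lambda(bc).$$

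Following [2], an orientation is a *QTTO* (quasi-TTO) if it directs no bad path as $a\to b\to c$. Equivalently,
$$a\to b\to c\ \text{ and }\ \lambda(ab)\le\lambda(bc)\quad\Longrightarrow\quad\lambda(ac)\ge\lambda(bc).\tag{Q}$$

**Lemma 5** ([2]). An orientation is a TTO if and only if it is an acyclic QTTO.

*Proof.* In an acyclic QTTO, the edge $ac$ supplied by (Q) must be directed $a\to c$. Conversely, a TTO satisfies (Q). A shortest directed cycle in a TTO would contain consecutive arcs $a\to b\to c$ with $\lambda(ab)\le\lambda(bc)$. The arc $a\to c$ would then shorten the cycle. ∎

For $R\subseteq V$ and $t\ge1$, let $H_t[R]$ be the graph on $R$ in which distinct $u,v$ are adjacent when $\lambda(uv)<t$. In particular, it contains all non-edges of $G[R]$.

**Lemma 6.** Suppose all labels inside $R$ are at most $t$. Let $X$ and $Y$ be distinct components of $H_t[R]$. Then every pair $x\in X$, $y\in Y$ is an edge of label $t$. In any QTTO, these edges all go from $X$ to $Y$ or all go from $Y$ to $X$.

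*Proof.* The first statement follows from the definition. Let $x,x'\in X$ be adjacent in $H_t[R]$, and let $y\in Y$. Both $(x,y,x')$ and $(x',y,x)$ are bad, so $x\to y$ if and only if $x'\to y$. The same holds with $X$ and $Y$ exchanged. The claim follows because $X$ and $Y$ are connected in $H_t[R]$. ∎

## 3. Repairing an arbitrary QTTO

Throughout this section, $O$ is a fixed QTTO containing $F$. Arrows refer to $O$ unless stated otherwise.

### 3.1 Strongly connected sets

The case of the next lemma in which all labels are equal is due to Bang-Jensen and Huang [9].

**Lemma 7.** Let $O[S]$ be strongly connected with $|S|\ge2$, and let $t$ be the largest label inside $S$. Then $H_t[S]$ is disconnected.

*Proof.* Call $R\subseteq S$ *split* if $O[R]$ is strongly connected and $H_t[R]$ is disconnected. By (Q) and the maximality of $t$,
$$u\to v\to y\text{ inside }S\ \text{ and }\ \lambda(vy)=t\quad\Longrightarrow\quad\lambda(uy)=t.\tag{1}$$

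*A split set exists.* Take an arc $w\to y$ of label $t$ in $S$, and a shortest path $y\to v_1\to\dots\to v_\ell=w$ in $O[S]$. There is no arc from $y$ to $v_i$ for $i\ge2$. So if $i\ge2$ and $\lambda(v_iy)=t$, then $v_i\to y$, and (1) gives $\lambda(v_{i-1}y)=t$. By backward induction, $\lambda(v_iy)=t$ for all $i$. Hence $\{y,v_1,\dots,v_\ell\}$ is split.

*A split set $R\ne S$ can be enlarged.* By strong connectivity there is a walk
$$v_0\to v_1\to\dots\to v_\ell\to w$$
with $\ell\ge1$, with $v_0,w\in R$, and with $v_1,\dots,v_\ell\in S\setminus R$. Choose it with $\ell$ minimum. Then there is no arc from $R$ to $v_i$ for $i\ge2$.

Let $X$ be the component of $H_t[R]$ containing $w$. Since $O[R]$ is strongly connected, some arc goes from $X$ to another component $Y$. By Lemma 6, $w\to y$ is an arc of label $t$ for every $y\in Y$. By (1), $\lambda(v_\ell y)=t$. The same backward induction as before gives $\lambda(v_iy)=t$ for all $i\ge1$ and $y\in Y$.

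Thus $Y$ is still a component of $H_t[R\cup\{v_1,\dots,v_\ell\}]$, and this larger set is split. It follows that $S$ itself is split. ∎

### 3.2 Blocks and locks

Define *regions*, *blocks* and *parts* recursively.

- The set $V$ is a region.
- The *blocks* of a region $P$ are the strong components of $O[P]$ with at least two vertices.
- Let $S$ be a block and $t_S$ the largest label inside it. The *parts* of $S$ are the components of $H_{t_S}[S]$. Each part is a region.

By Lemma 7, every block has at least two parts, so the recursion ends. Any two blocks are disjoint or nested.

A *cross edge* of $S$ is an edge joining two different parts of $S$. It has label $t_S$. An edge is a cross edge of at most one block. By Lemma 6, every QTTO induces a tournament on the parts of $S$.

**Lemma 8.** Let $S$ be a block and $d\notin S$.

(a) The arcs between $d$ and $S$ all leave $d$ or all enter $d$.

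(b) If $y\in S$, $y\to d$ and $\lambda(yd)\ge t_S$, then $\lambda(xd)\ge\lambda(yd)$ for every $x\in S$.

*Proof.* (a) We use induction from the top of the recursion. Let $S$ be a block of the region $P$. If $d\in P$, the claim holds because $S$ is a strong component of $O[P]$. Otherwise $P$ is a part of a block $S'$. If $d\in S'$, apply Lemma 6. If $d\notin S'$, apply the induction hypothesis to $S'$.

(b) Let $x\to y$ be an arc inside $S$. Then $\lambda(xy)\le t_S\le\lambda(yd)$, so (Q) gives $\lambda(xd)\ge\lambda(yd)$. By (a), $x\to d$. We can therefore repeat the argument from $x$. Since every vertex of $S$ has a path to $y$ inside $S$, the claim follows. ∎

Let $a\to b$ be a cross arc of $S$. Call it *locked* if it belongs to $F$, or if it has a *witness*, meaning a vertex $d$ with
$$d\notin S,\qquad d\to b,\qquad\lambda(db)\le t_S,\qquad\lambda(da)<t_S.\tag{2}$$

The *lock digraph* $L(S)$ has the parts of $S$ as vertices. It has an arc $X\to Y$ if some locked arc goes from $X$ to $Y$. It is a subdigraph of the tournament induced by $O$, so it has no cycle of length less than three.

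**Theorem 9.** Let $O$ be any QTTO containing $F$. Then a TTO containing $F$ exists if and only if $L(S)$ is acyclic for every block $S$ of $O$.

In that case such a TTO $O^*$ is obtained as follows. For each block $S$, direct its cross edges according to a topological order of $L(S)$. Keep all other arcs of $O$.

*Proof of necessity.* Suppose that $O'\supseteq F$ is a TTO and that some $L(S)$ has a directed cycle. Put $t=t_S$, and take a shortest cycle
$$P_1\to P_2\to\dots\to P_\ell\to P_1,\qquad\ell\ge3.$$
By Lemmas 5 and 6, $O'$ orders the parts of $S$ linearly. Rotate the indices so that $P_2$ comes first among $P_1,\dots,P_\ell$ in this order.

Let $a\to b$ be a locked arc with $a\in P_1$ and $b\in P_2$. This arc is reversed in $O'$, so it is not in $F$. Hence it has a witness $d$.

Choose any $c\in P_3$. Both $O$ and $O'$ contain $b\to c$. Applying (Q) to $d\to b\to c$ in $O$ gives $\lambda(dc)\ge t$. By Lemma 8(a), $d\to c$ in $O$.

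*Case 1: $\lambda(dc)=t$.* Since $\lambda(ca)=t$ and $\lambda(da)<t$, the path $(d,c,a)$ is bad. So $a\to c$ in $O$, and $d$ is a witness for this arc. Hence $L(S)$ contains $P_1\to P_3$. This gives a shorter cycle, a contradiction.

*Case 2: $\lambda(dc)>t$.* The three paths
$$(b,c,d),\qquad(b,d,c),\qquad(d,b,a)$$
are all bad. (This is the "correlated monolabel triangle" of [2].) In $O'$ we have $b\to c$. The first path forces $d\to c$ in $O'$, the second then forces $d\to b$, and the third forces $a\to b$. This contradicts the choice of $P_2$.

*Proof of sufficiency.* Suppose every $L(S)$ is acyclic. The construction reverses no locked arc, so $F\subseteq O^*$. By Lemma 5, it remains to show that $O^*$ is acyclic and is a QTTO.

Suppose $O^*$ has a directed cycle, and let $P$ be a smallest region containing it. Arcs between different strong components of $O[P]$ are unchanged, so the cycle lies in one block $S$ of $P$. The cross edges of $S$ follow a linear order of its parts, so the cycle lies in one part. That part is a smaller region, a contradiction.

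Now suppose $O^*$ directs a bad path $(x,y,z)$ from $x$ to $z$. At least one of $xy$ and $yz$ has been reversed, and is therefore a cross edge of a block $S$. If both have been reversed, their blocks contain $y$ and so are nested; let $S$ be the larger one. With this choice, an edge of the path that has an end outside $S$ has not been reversed. Put $t=t_S$. There are three cases.

- *All of $x,y,z$ lie in $S$.* One of the two edges has label $t$, and $\lambda(xy)\le\lambda(yz)\le t$. So $\lambda(yz)=t$ and $\lambda(xz)<t$. Thus $x$ and $z$ lie in one part, and $y$ lies in another. Then $O^*$ directs both edges towards $y$ or both away from $y$, a contradiction.

- *$z\notin S$.* Then $xy$ is a cross edge of $S$, and $y\to z$ in $O$ with $\lambda(yz)\ge\lambda(xy)=t$. Lemma 8(b) gives $\lambda(xz)\ge\lambda(yz)$, so the path is not bad.

- *$x\notin S$.* Then $yz$ is a reversed cross edge of $S$, so $O$ contains $z\to y$ and $x\to y$. We have $\lambda(xy)\le t$ and $\lambda(xz)<t$. So $x$ is a witness for $z\to y$. This arc is therefore locked and cannot have been reversed.

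Each case is contradictory, so $O^*$ is a TTO. ∎

## 4. The algorithm: proof of Theorem 1

Let $\operatorname{tri}(e)$ be the number of triangles containing the edge $e$, so that $\sum_e\operatorname{tri}(e)=3T$.

**Preprocessing.** Sort the edges by label and build adjacency lists in that order. Build a linear-space dictionary that returns $\lambda(uv)$ in constant worst-case time. Such a dictionary on $m$ keys can be built deterministically in time $O(m\log m)$ [10]. So preprocessing takes time $O(n+m\log m)$. For polynomially bounded labels, radix sort and perfect hashing [11] reduce this to expected time $O(n+m)$.

If no QTTO contains $F$, then no TTO does. Theorem 1 therefore follows from Theorem 9 and the next two lemmas.

**Lemma 10.** After preprocessing, one can find a QTTO containing $F$, or report that none exists, in time $O(n+m+T)$ and space $O(n+m)$.

*Proof.* Let the literal $[ab]$ mean $a\to b$, so that its negation is $[ba]$. We must satisfy the clause $\neg[ab]\vee\neg[bc]$ for each bad path $(a,b,c)$, and a unit clause for each arc of $F$. In the implication digraph of this 2-SAT formula, the successors of $[ab]$ are:

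1. the literals $[cb]$ with $c\ne a$, $\lambda(cb)\ge\lambda(ab)$ and $\lambda(ac)<\lambda(cb)$;
2. the literals $[ac]$ with $c\ne b$, $0<\lambda(ac)\le\lambda(ab)$ and $\lambda(cb)<\lambda(ab)$;
3. the literal $[ba]$, if $b\to a$ belongs to $F$.

By [12], it suffices to compute the strong components of this digraph in topological order. This takes one depth-first search of the digraph and one of its reverse [13]. Negating all literals turns the reverse into the original digraph. So it is enough to implement depth-first search, with any given order of roots, within the stated bounds.

We use lists of unvisited nodes, as in searches of complemented digraphs [14]. For each vertex $v$, keep two doubly linked lists, each with a permanent header:

- $\mathrm{In}(v)$ holds the unvisited literals $[cv]$, in nonincreasing order of label;
- $\mathrm{Out}(v)$ holds the unvisited literals $[vc]$, in nondecreasing order of label.

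On visiting $[ab]$, delete it from its two lists. Scan the prefix of $\mathrm{In}(b)$ with labels at least $\lambda(ab)$. Then scan the prefix of $\mathrm{Out}(a)$ with labels at most $\lambda(ab)$. Visit an entry recursively if it is a successor, and otherwise *skip* it. Finally handle the possible successor of type 3.

A skipped entry $[cb]$ has $\lambda(ac)\ge\lambda(cb)>0$. A skipped entry $[ac]$ has $\lambda(cb)\ge\lambda(ab)>0$. In both cases $abc$ is a triangle. So each scan skips at most $\operatorname{tri}(ab)$ distinct entries.

It remains to explain how a scan resumes after a recursive call has changed its list. The scan keeps a cursor, initially at the header, and always examines the entry after the cursor. The cursor advances only when an entry is skipped. Thus every live entry up to and including the cursor has been skipped by this scan.

A deleted entry keeps the backward pointer it had when it was deleted. If a recursive call deletes the cursor's entry, we follow backward pointers until we reach a live entry or the header. This is the last live position before the old cursor, so no entry is skipped twice.

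Each deleted entry passed in this retreat was live when the recursive call began, and lay at or before the cursor. So it was skipped by this scan and deleted during that call. This can happen only once for each skipped entry. Hence the retreats cost no more than the skips.

The work for $[ab]$ is therefore $O(1+\operatorname{tri}(ab))$, plus a constant for each child in the search forest. The total is $O(n+m+T)$. Each active call stores $O(1)$ words, so the space is linear. ∎

**Lemma 11.** Given a QTTO $O\supseteq F$, the test and the construction of Theorem 9 take time $O(n+m+T)$ and space $O(n+m)$ after preprocessing.

*Proof.* We leave $O$ unchanged and write $O^*$ in a separate array. Blocks are processed from the top down. Each pending block is stored with its induced subgraph. Pending blocks are disjoint, so they take linear space. Write $E(S)$ for the set of edges inside $S$. Strong connectivity gives $|S|\le|E(S)|$.

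*Finding parts and blocks.* To find the components of $H_{t_S}[S]$, keep a list of unreached vertices and test each newly reached vertex against that list. Each test either removes a vertex from the list or can be charged to an edge of label $t_S$. This takes time $O(|E(S)|)$. Computing the strong components inside all parts takes the same time.

We claim that
$$\sum_S|E(S)|\le m+T.\tag{3}$$
Cross edges contribute at most $m$ in total. If $uv$ lies inside a part of $S$, choose $w$ in another part and charge the pair $(S,uv)$ to the triangle $uvw$. This triangle determines $S$, as the smallest block containing it. It also determines $uv$, as its only edge inside a part of $S$. This proves (3).

*Finding locked arcs.* Once, at the start, extract for each vertex its list of in-neighbours in $O$, in nondecreasing order of label. For a block $S$ and $b\in S$, scan the in-neighbours $d$ of $b$ with $\lambda(db)\le t_S$. Let $W$ be the list of those outside $S$.

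By strong connectivity and Lemma 6, $b$ is the tail of some cross arc $b\to c$ of $S$. By (Q), every scanned $d$ is adjacent to $c$. So building $W$ costs $O(1+\operatorname{tri}(bc))$, which we charge to $bc$.

For each cross arc $a\to b$ of $S$, go through $W$ until a vertex $d$ with $\lambda(da)<t_S$ is found or $W$ is exhausted. By (2), this decides whether the arc has a witness. Each unsuccessful test exhibits a triangle $dab$, so the cost is $O(1+\operatorname{tri}(ab))$. We then discard $W$.

Each edge is a cross edge of at most one block, so these costs sum to $O(m+T)$.

*Reorienting.* Represent $L(S)$ as a multigraph with one arc for each locked arc. Sorting it topologically, or finding a cycle, takes time $O(|E(S)|)$. So does directing the cross edges. By (3), the total is $O(m+T)$. ∎

This completes the proof of Theorem 1.

## 5. The lower bound: proof of Theorem 2

By taking three copies of the vertex set, we may assume that we seek a triangle in a tripartite graph $J$ with sides $A,B,C$ of size $N$. Add a new vertex $b_0$ to $B$ and a new vertex $c_0$ to $C$. Join $b_0$ to all of $C$, including $c_0$, and join $c_0$ to all of $B$. This creates no triangle, and it makes $J[B\cup C]$ connected.

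For disjoint $A_0,A_1\subseteq A$, define a temporal graph $G(A_0,A_1)$ on $A_0\cup A_1\cup B\cup C$. Its edges are the following, where $b\in B$ and $c\in C$.

- The edge $bc$ has label 1 if $bc\in E(J)$.
- For $a\in A_0$, the edge $ab$ has label 1 if $ab\in E(J)$, and the edge $ac$ has label 2 if $ac\notin E(J)$.
- For $a\in A_1$, the edge $ac$ has label 1 if $ac\in E(J)$, and the edge $ab$ has label 2 if $ab\notin E(J)$.

There are no other edges.

Every two-edge path inside $B\cup C$ is bad. Since $J[B\cup C]$ is connected, any TTO directs all these edges from $B$ to $C$ (*type 0*) or all from $C$ to $B$ (*type 1*).

**Claim.** A TTO of type $i$ exists if and only if no triangle of $J$ meets $A_i$.

*Proof.* By symmetry, assume $i=0$.

Suppose no triangle meets $A_0$. Make every vertex of $A_0\cup A_1$ a source, and direct the remaining edges from $B$ to $C$. Every directed two-edge path has the form $a\to b\to c$. If $a\in A_1$, its labels are $2,1$, and nothing is required. If $a\in A_0$, then $ab,bc\in E(J)$, so $ac\notin E(J)$. Hence the required arc $a\to c$ is present, with label 2.

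Conversely, consider a TTO of type 0, and suppose $abc$ is a triangle of $J$ with $a\in A_0$. The path $(b_0,c_0,a)$ is bad and $b_0\to c_0$, so $a\to c_0$. The path $(b,a,c_0)$ is bad, so $a\to b$. Now $a\to b\to c$ is a directed bad path, a contradiction. ∎

We use binary search. Maintain a set $A'\subseteq A$, initially $A$, such that if $J$ has a triangle then some triangle meets $A'$. Split $A'$ into halves $A_0$ and $A_1$. Run the given algorithm on $G(A_0,A_1)$ for at most $f(3N+2)$ steps. If it returns an orientation containing $b_0\to c_0$, keep $A_1$. Otherwise keep $A_0$.

If both halves meet triangles, or neither does, either choice preserves the invariant. If exactly one half meets a triangle, the Claim shows that a TTO exists and that all TTOs have the same type. The algorithm must then return one, and we keep the correct half.

After $O(\log N)$ rounds one vertex remains, and we test it in time $O(N^2)$. Each instance is built in time $O(N^2)$. This proves Theorem 2. ∎

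The decision problem is also at least as hard as triangle detection: take $A_0$ and $A_1$ to be two copies of $A$.

Every triangle of $G(A_0,A_1)$ has labels $1,1,2$. So the lower bound holds within the class of Theorem 3, whose bound for two labels is $\tilde O(n^\omega)$.

## 6. A subcubic algorithm: proof of Theorem 3

Assume that every triangle has a unique edge of largest label.

Under this assumption every QTTO is a TTO. Indeed, let $a\to b\to c$ with $\lambda(ab)\le\lambda(bc)$. By (Q) and uniqueness, $\lambda(ac)>\lambda(bc)$. So $(b,c,a)$ is bad, which forces $a\to c$.

We will replace the formula of Lemma 10 by an equivalent formula with $O(m)$ clauses.

### A sparse formula

Fix a vertex $b$. For $c\in N(b)$ define
$$\begin{aligned}
D(c)&=\{a\in N(b):\lambda(ab)\le\lambda(bc),\ \lambda(ac)<\lambda(bc)\},\\
D^-(c)&=\{a\in D(c):\lambda(ab)<\lambda(bc)\},\\
K(c)&=\{a\in N(b):D(a)=D(c)\}.
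\end{aligned}$$

Note that $c\in D(c)$. So if $a\in K(c)$, then $a\in D(c)$ and $c\in D(a)$, which gives $\lambda(ab)=\lambda(bc)$. Hence $K(c)$ and $D^-(c)$ are disjoint subsets of $D(c)$.

By definition, an orientation is a QTTO exactly when, for every $b$,
$$b\to c\quad\Longrightarrow\quad b\to a\ \text{ for all }a\in D(c).\tag{4}$$

In a QTTO containing $b\to c$, we have the stronger statement
$$D(c)=\{a: b\to a,\ \lambda(ab)\le\lambda(bc)\}.\tag{5}$$
To see this, suppose $a$ belongs to the right side but not to $D(c)$. Then $\lambda(ac)\ge\lambda(bc)\ge\lambda(ab)$, and uniqueness makes the first inequality strict. Both $(b,a,c)$ and $(b,c,a)$ are then bad. Either direction of $ac$ makes one of them directed, a contradiction.

Call $c$ *regular* (at $b$) if both of the following hold:

- $D(c)=K(c)\cup D^-(c)$;
- $D^-(c)$ is empty or equals $D(p)$ for some $p\in N(b)$.

Let $\Psi$ consist of the following clauses, for every $b$.

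1. For each $c$ that is not regular, the unit clause $\neg[bc]$.
2. For each class $K(c)$, one cycle of implications that makes all literals $[ba]$ with $a\in K(c)$ equivalent.
3. For each regular $c$ with $D^-(c)\ne\emptyset$, the implication $[bc]\Rightarrow[bp]$ for one $p$ with $D(p)=D^-(c)$.

This formula has $O(m)$ clauses.

*Every QTTO satisfies $\Psi$.* The clauses of types 2 and 3 follow from (4). For type 1, suppose $b\to c$. By (5), every $a\in D(c)\setminus D^-(c)$ has $D(a)=D(c)$. If $D^-(c)\neq\emptyset$, choose $p\in D^-(c)$ with $\lambda(bp)$ largest. Then (5) gives $D(p)=D^-(c)$. So $c$ is regular.

*Every solution of $\Psi$ is a QTTO.* We prove (4) by induction on $\lambda(bc)$. If $b\to c$, then $c$ is regular. The clauses of type 2 give $b\to a$ for all $a\in K(c)$. If $D^-(c)$ is nonempty, the clause of type 3 gives $b\to p$. Since $p\in D(p)=D^-(c)$, we have $\lambda(bp)<\lambda(bc)$. By induction, $b\to a$ for all $a\in D^-(c)$.

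Once $\Psi$ is known, we add the unit clauses of $F$ and solve the formula in linear time [12].

### Computing the formula

Choose independent uniform weights $r_a\in\{1,\dots,n^5\}$ for $a\in V$, and put $r(X)=\sum_{a\in X}r_a$. Two fixed distinct sets have equal weight with probability at most $n^{-5}$.

For each $b$, we compare only the $O(n)$ sets $D(c)$, $D^-(c)$ and $K(c)\cup D^-(c)$. So with probability $1-O(n^{-2})$, comparing weights decides all the equalities correctly. Given all weights $r(D(c))$ and $r(D^-(c))$, we can then build $\Psi$ by sorting.

For a threshold $t$, define vectors indexed by $a\in V$:
$$X_b(a)=r_a\mathbf 1_{0<\lambda(ab)\le t},\qquad X^-_b(a)=r_a\mathbf 1_{0<\lambda(ab)<t},\qquad Y_c(a)=\mathbf 1_{\lambda(ac)<t}.$$
At $t=\lambda(bc)$, the two weights we need are $\langle X_b,Y_c\rangle$ and $\langle X^-_b,Y_c\rangle$. Two matrix products for each label give the bound $\tilde O(\tau n^\omega)$.

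For the other bound we use batching, in the spirit of Duan and Pettie [15]. Sweep $t$ upwards through the labels. Each coordinate of each vector changes at most once. We obtain a sequence of $O(n^2)$ coordinate updates and inner-product queries on $3n$ vectors, and this sequence is known in advance.

Put $s=\lceil n^{(\omega-1)/2}\rceil$. Cut the sequence into $O(n/s)$ epochs of at most $ns$ operations. In each epoch, record a copy of each vector at the start, and again after every $s$-th update to that vector. This gives $O(n)$ copies per epoch. Compute all their inner products in time $\tilde O(n^\omega)$.

At any query, each of the two vectors differs from its latest copy in fewer than $s$ known coordinates. So the stored inner product can be corrected in time $O(s)$. The total time is
$$\tilde O\big((n/s)\,n^\omega+n^2s\big)=\tilde O\big(n^{(3+\omega)/2}\big).\qquad∎$$

## 7. Two labels per edge: proof of Theorem 4

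Membership in NP is clear. We reduce from positive 1-in-3 SAT, which is NP-complete [16]. In this problem each clause is a triple of distinct variables, exactly one of which must be true.

Create a vertex for each variable. For each clause $(x_1,x_2,x_3)$, create six new vertices $a_1,a_2,a_3,d_1,d_2,d_3$. Add the following edges for $i=1,2,3$, with indices modulo 3.

| Edge | $a_ia_{i+1}$ | $d_id_{i+1}$ | $d_ia_{i+1}$ | $d_ia_{i+2}$ | $d_ix_i$ |
|---|---|---|---|---|---|
| Labels | $\{1\}$ | $\{3\}$ | $\{1,2\}$ | $\{2\}$ | $\{2\}$ |

Note that $d_i$ and $a_i$ are not adjacent.

**From an orientation to an assignment.** Suppose an orientation satisfies (M). If edges $uv$ and $vw$ share a label and $u,w$ are distinct and non-adjacent, then both edges enter $v$ or both leave $v$. In particular, each variable vertex is a source or a sink. Call the variable true if it is a source.

Applying the same observation at $d_i$ and at $a_{i+1}$ gives
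$$x_i\text{ is true}\iff a_{i+2}\to d_i\iff a_{i+1}\to d_i\iff a_{i+1}\to a_i.$$

If no variable of the clause is true, then $a_1\to a_2\to a_3\to a_1$, which violates (M).

If $x_i$ is true, then also $a_{i+2}\to a_i$, because $a_i\to a_{i+2}\to d_i$ would require the missing edge $a_id_i$. So $a_i$ is the sink of the triangle $a_1a_2a_3$. This holds for at most one $i$. Hence exactly one variable of the clause is true.

**From an assignment to an orientation.** Make true variables sources and false variables sinks. Consider a clause. By cyclic symmetry, assume its true variable is $x_1$. Direct the edges among its six vertices according to the order
$$d_2,\ d_3,\ a_2,\ a_3,\ a_1,\ d_1.$$

Then $d_2$ is a source, and $a_1$ and $d_1$ are sinks. So only $d_3$, $a_2$ and $a_3$ can be middle vertices of directed paths. The table lists every directed two-edge path that admits labels $t_1\le t_2$.

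| Path | Largest possible $t_2$ | Closing arc | Its largest label |
|---|---|---|---|
| $d_2\to d_3\to d_1$ | 3 | $d_2\to d_1$ | 3 |
| $d_3\to a_2\to d_1$ | 2 | $d_3\to d_1$ | 3 |
| $d_2\to a_3\to a_1$ | 1 | $d_2\to a_1$ | 2 |
| $d_2\to a_3\to d_1$ | 2 | $d_2\to d_1$ | 3 |
| $a_2\to a_3\to a_1$ | 1 | $a_2\to a_1$ | 1 |
| $a_2\to a_3\to d_1$ | 2 | $a_2\to d_1$ | 2 |

Thus (M) holds. ∎

## 8. An open problem

Theorems 1 and 2 determine the exponent of the problem for combinatorial algorithms, conditional on the Boolean matrix multiplication conjecture. Theorem 3 breaks the cubic bound only when no triangle has a tie for its largest label. Whether fast matrix multiplication gives time $O(n^{3-\varepsilon})$ for all labelings remains open.
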